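\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\begin{center}
{\large \textbf{A short proof of acylindrical hyperbolicity for Artin groups of dimension 2}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Vaskou's theorem that irreducible $2$-dimensional Artin groups of rank at least $3$ are acylindrically hyperbolic. We obtain a contracting WPD isometry of the modified Deligne complex as a product of two elliptic elements. Both properties are detected in the link of a single vertex of its axis.
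\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, each edge $\{s,t\}$ of which carries an integer coefficient $m_{st}\geq 2$. For distinct non-adjacent vertices put $m_{st}=\infty$. The associated Artin group, of rank $|S|$, is
$$A_\Gamma=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \ \text{ whenever } m_{st}<\infty\,\rangle .$$
It has \emph{dimension $2$} if $\Gamma$ has an edge and $1/m_{rs}+1/m_{st}+1/m_{rt}\leq 1$ for each triangle $\{r,s,t\}$ of $\Gamma$. It is \emph{irreducible} if its Coxeter diagram, the graph on $S$ in which $s$ and $t$ are joined when $m_{st}\neq 2$, is connected.

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}. Every irreducible non-cyclic Artin group is expected to have this property modulo its centre. This has been established for right-angled groups (see \cite{Osin}), for spherical and euclidean types \cite{CW,Calvez}, for graphs that are not joins \cite{CMW}, and for $2$-dimensional groups with hyperbolic Coxeter group \cite{MP}. Vaskou \cite{Vaskou} settled dimension $2$ completely, and our purpose is to give a simpler proof of his result.

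\begin{thmA}[Vaskou] If $A_\Gamma$ is irreducible, of dimension $2$ and of rank at least $3$, then $A_\Gamma$ is acylindrically hyperbolic.
\end{thmA}

Later work treats graphs that are not complete \cite{CMM,KO} and many locally reducible groups \cite{Mastrocola}. These results overlap with Theorem A but do not contain it.

The proof in \cite{Vaskou} applies a criterion of Martin \cite{Martin}, which asks for a vertex stabiliser that is weakly malnormal and has unbounded orbits in the link. The main work is to establish weak malnormality. This is done by sorting the graphs $\Gamma$ into three families, enlarging the Deligne complex for one of them, and embedding four kinds of polygons isometrically, so as to find a geodesic through a point with trivial stabiliser.

Our observation is that no such point is needed. Take \emph{any} geodesic issuing from a vertex with non-abelian dihedral stabiliser. Its initial direction has cyclic stabiliser. A suitable translate of the geodesic prolongs it through the vertex, and the stabilisers of the two directions meet trivially. The graph $\Gamma$ plays no role in this argument, and its outcome is exactly what the following local criterion requires.

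\begin{propB} Let a group $G$ act by simplicial isometries on a CAT(0) complex $X$. Suppose that some $g\in G$ has an axis through a vertex $v$, and that the two directions $\xi^-,\xi^+\in\Lk(v)$ of this axis satisfy:
\\(1) the distance from $\xi^-$ to $\xi^+$ in $\Lk(v)$ is greater than $\pi$;
\\(2) only finitely many elements of $G_v$ fix both $\xi^-$ and $\xi^+$.
\\Then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{propB}

Since any angle greater than $\pi$ suffices, the criterion also handles right-angled groups and disconnected graphs, for which \cite{Vaskou} appeals to earlier results. Beyond elementary CAT(0) geometry, we quote only van der Lek's theorem on standard subgroups, the Charney--Davis theorem that the Deligne complex is CAT(0), and the usual criterion by contracting WPD elements. All three also underlie the original proof.

Several ideas come from earlier work. Proposition B is a variant of the criteria of Martin \cite{Martin}, which extend that of Minasyan and Osin for trees \cite{MO}. Forcing geodesics through vertices of large angle, and deducing the WPD property by counting, are Martin's ideas. Angles greater than $\pi$ are a known source of rank one behaviour in $2$-complexes, see \cite{BB} and \cite[Section 6]{OP}. Charney, Martin and Morris-Wright \cite{CMM} shrink the stabiliser of a segment in a Bass--Serre tree by attaching a translate of it, and Martin \cite{MartinTits} uses elliptic elements to create angles at least $\pi$ in the Deligne complex.

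Sections 2 and 3 collect the background. In Section 4 we prove the one fact about dihedral Artin groups that we need, by a computation in $\mathbf Z/2 * \mathbf Z/m$.

\begin{propC} Suppose that $3\leq m_{ab}<\infty$, and let $v_{ab}$ be the vertex of the Deligne complex corresponding to $A_{ab}=\langle a,b\rangle$. For every $\xi\in\Lk(v_{ab})$ there is $\alpha\in A_{ab}$ such that $\xi$ and $\alpha\xi$ are at distance greater than $\pi$, and no non-trivial element of $A_{ab}$ fixes both.
\end{propC}

\noindent Section 5 contains the proofs of Proposition B and Theorem A.

\section{Preliminaries}

By a \textbf{CAT(0) complex} we mean a CAT(0) piecewise euclidean simplicial complex $X$ with finitely many isometry types of simplices. We write $[x,y]$ for the geodesic from $x$ to $y$, and $G_x$ for the stabiliser of $x$ in a group $G$ acting on $X$. An \textbf{axis} of an isometry is a geodesic line along which it acts as a non-trivial translation.

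The link $\Lk(v)$ of a vertex $v$ carries the angular path metric, with values in $[0,\infty]$. For $x,y\neq v$, let $\angle_v(x,y)$ be the distance in $\Lk(v)$ between the directions of $[v,x]$ and $[v,y]$. This number may exceed $\pi$; the Alexandrov angle is $\min\{\pi,\angle_v(x,y)\}$. We use the following standard facts \cite[Chapters I.7 and II.1]{BH}.
\medskip

\noindent (G1) A concatenation of geodesic segments with angle at least $\pi$ at each breakpoint is a geodesic.
\\(G2) The Alexandrov angles of a geodesic triangle add up to at most $\pi$.
\\(G3) Balls are convex, and a geodesic segment contains only finitely many vertices.

\begin{thm}[{\cite[Theorem H]{BBF} with \cite[Theorem 1.2]{Osin}}]\label{ThmWPD}
Let a group $G$ act by isometries on a geodesic space $X$. Suppose that $g\in G$ and $v\in X$ satisfy:
\\(a) the map $i\mapsto g^iv$ is a quasi-isometric embedding of $\mathbf Z$;
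\\(b) (contraction) the balls disjoint from $\langle g\rangle v$ have nearest-point projections to $\langle g\rangle v$ of uniformly bounded diameter;
\\(c) (WPD) for each $r>0$ there is $N>0$ such that only finitely many elements of $G$ move both $v$ and $g^Nv$ by at most $r$.
\\Then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{thm}

\noindent Condition (c) is usually required at every base point $x$. That version follows from ours on replacing $r$ by $r+2d(x,v)$.

\section{The modified Deligne complex}

Let $A_\Gamma$ have dimension $2$. For $T\subseteq S$, let $A_T$ be the subgroup generated by $T$. By van der Lek \cite{vdL}, $A_T$ is the Artin group of the subgraph induced on $T$, and $A_T\cap A_{T'}=A_{T\cap T'}$. The \textbf{exponent sum} is the homomorphism $A_\Gamma\to\mathbf Z$ sending each generator to $1$.

\begin{defi} The \textbf{modified Deligne complex} $D_\Gamma$ is the geometric realisation of the set of cosets
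$$\{x\},\qquad x\langle s\rangle,\qquad xA_{st}\qquad\quad (x\in A_\Gamma,\ \ s,t\in S,\ \ m_{st}<\infty),$$
ordered by inclusion. These vertices have \textbf{type} $0$, $1$ and $2$ respectively. An edge $\{x\}\subset x\langle s\rangle$ has length $1$. A triangle $\{x\}\subset x\langle s\rangle\subset xA_{st}$ is euclidean, with respective angles
$$\frac\pi2-\frac{\pi}{2m_{st}},\qquad \frac\pi2,\qquad \frac{\pi}{2m_{st}}.$$
\end{defi}

Left multiplication gives an action of $A_\Gamma$ by type-preserving simplicial isometries. We denote the vertices $\{1\}$, $\langle s\rangle$, $A_{st}$ by $v_\emptyset$, $v_s$, $v_{st}$. Their stabilisers are $\{1\}$, $\langle s\rangle$, $A_{st}$.

\begin{thm}[{\cite[Proposition 4.4.5]{CD}}]\label{ThmCD} If $A_\Gamma$ has dimension $2$, then $D_\Gamma$ is CAT(0).
\end{thm}

\begin{rem}\label{RemLinks} The links can be read from the definition (compare \cite[Sections 3 and 4.1]{Vaskou}).
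\\$\bullet$ \underline{Type 0:} $\Lk(v_\emptyset)$ is the barycentric subdivision of $\Gamma$, with $v_s$ at the vertex $s$ and $v_{st}$ at the midpoint of the edge $\{s,t\}$. That edge has total length $\pi-\pi/m_{st}$.
\\$\bullet$ \underline{Type 1:} each edge of $\Lk(v_s)$ has length $\pi/2$ and joins a vertex of type $0$ to one of type $2$. Hence
\begin{equation}\label{EqType1}
\angle_{v_s}(v_\emptyset,sv_\emptyset)\geq\pi .
\end{equation}
$\bullet$ \underline{Type 2:} $\Lk(v_{ab})$ consists of edges of length $\pi/(2m_{ab})$ joining $xv_\emptyset$ to $xv_a$ and to $xv_b$, for $x\in A_{ab}$. So $xv_\emptyset$ and $yv_\emptyset$ have a common neighbour exactly when $x^{-1}y\in\langle a\rangle\cup\langle b\rangle$. Define the \textbf{syllabic length} $\ell(x)$ as the least number of factors in an expression of $x$ as a product of elements of $\langle a\rangle\cup\langle b\rangle$. Then
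\begin{equation}\label{EqType2}
\angle_{v_{ab}}(v_\emptyset,xv_\emptyset)=\frac{\pi}{m_{ab}}\,\ell(x).
\end{equation}
\end{rem}

\section{Links of vertices of type 2}

In this section $m=m_{ab}$ satisfies $3\leq m<\infty$, and $h=ab^{-1}$. That $\ell$ is unbounded was shown in \cite{Vaskou} by other means. The count below is in the spirit of Rhemtulla \cite{Rhemtulla}, and for $m=3$ it takes place in the classical quotient $\mathrm{PSL}_2(\mathbf Z)$ of the braid group.

\begin{lemma}\label{LemmaDihedral} For every $n\geq1$ we have $\ell(h^n)>n$ and $\langle a\rangle\cap h^n\langle a\rangle h^{-n}=\{1\}$.
\end{lemma}

\begin{proof} Define
$$\varphi:A_{ab}\to\langle\tau\mid\tau^2\rangle*\langle\rho\mid\rho^m\rangle,\qquad \varphi(a)=\rho\tau,\quad\varphi(b)=\tau\rho .$$
Since $ab\mapsto\rho^2$ and $ba\mapsto\tau\rho^2\tau$, both sides of the Artin relation are sent to $1$ if $m$ is even and to $\tau$ if $m$ is odd. Thus $\varphi$ is a homomorphism. We have $\varphi(h^n)=(\rho\tau\rho^{-1}\tau)^n$, and $\rho\neq\rho^{-1}$ because $m\geq3$.

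For an element $w$ of the free product, list in order the powers of $\rho$ in its normal form. Let $R(w)$ be the number of maximal runs of equal terms in this list. The list of $ww'$ consists of an initial part of the list of $w$, at most one further term, and a final part of the list of $w'$. Therefore
$$R(ww')\leq R(w)+R(w')+1 .$$
The image of a power of $a$ or $b$ has $R\leq1$. It follows that $2n=R(\varphi(h^n))\leq2\ell(h^n)-1$, so $\ell(h^n)>n$.

If the intersection were non-trivial, we would have $h^na^kh^{-n}=a^l$ for some $k>0$, and $l=k$ by the exponent sum. Applying $\varphi$ would give
$$(\rho\tau\rho^{-1}\tau)^n(\rho\tau)^k=(\rho\tau)^k(\rho\tau\rho^{-1}\tau)^n .$$
Both sides are normal forms. The first ends in $\rho\tau$ and the second in $\rho^{-1}\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition C] After translating $\xi$ by an element of $A_{ab}$, and exchanging $a$ and $b$ if necessary, we may assume that $\xi$ lies on the edge of the link from $v_\emptyset$ to $v_a$. As types are preserved, the stabiliser of $\xi$ is then contained in $\langle a\rangle$. Put $\alpha=h^{m+1}$. By Lemma \ref{LemmaDihedral}, an element fixing $\xi$ and $\alpha\xi$ lies in $\langle a\rangle\cap\alpha\langle a\rangle\alpha^{-1}=\{1\}$. Moreover $\xi$ is within $\pi/(2m)$ of $v_\emptyset$, so by \eqref{EqType2} and the same lemma the distance from $\xi$ to $\alpha\xi$ is at least
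\[\frac\pi m\,\ell(\alpha)-\frac\pi m\ \geq\ \frac\pi m\,(m+1)\ >\ \pi.\qedhere\]
\end{proof}

\section{On the geometry of the action}

We first prove the criterion, and then construct an axis to which it applies.

\begin{proof}[Proof of Proposition B] We check the hypotheses of Theorem \ref{ThmWPD}. Put $v_i=g^iv$ and $L=d(v,gv)>0$. Then $d(v_i,v_j)=|i-j|L$, which gives (a). By (1) there is $\varepsilon>0$ with $\angle_{v_j}(v_{j-1},v_{j+1})\geq\pi+\varepsilon$ for all $j$. Fix an integer $K\geq1+\pi/\varepsilon$. Call $i$ an \emph{index} of $x\in X$ if $v_i$ is a point of $\langle g\rangle v$ nearest to $x$.
\medskip

\noindent\textbf{Claim:} If $i$ is an index of $x$, $k$ is an index of $y$, and $i+K\leq j\leq k-K$, then $v_j\in[x,y]$.
\medskip

For $n>i$ we have $x\neq v_n$, so we may set $\theta_n=\angle_{v_n}(x,v_{n-1})$. Then $\theta_{i+1}<\pi$, for otherwise $v_{i+1}$ would lie on $[x,v_i]$ by (G1) and be nearer to $x$ than $v_i$ is. Suppose that $\theta_n<\pi$. The triangle inequality in $\Lk(v_n)$ gives $\angle_{v_n}(x,v_{n+1})\geq\pi+\varepsilon-\theta_n$. Applying (G2) to the triangle $x,v_n,v_{n+1}$, we get
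$$\min\{\pi,\theta_{n+1}\}\ \leq\ \pi-\min\{\pi,\pi+\varepsilon-\theta_n\}\ =\ \max\{0,\theta_n-\varepsilon\}.$$
The right-hand side is less than $\pi$, so $\theta_{n+1}\leq\max\{0,\theta_n-\varepsilon\}$. By induction and the choice of $K$ we obtain $\theta_j=0$. In other words, $[v_j,x]$ starts in the direction of $v_{j-1}$. Symmetrically, $[v_j,y]$ starts in the direction of $v_{j+1}$. Hence $\angle_{v_j}(x,y)>\pi$, and the claim follows from (G1).
\medskip

\noindent\underline{Contraction.} If $x$ and $y$ lie in a ball disjoint from $\langle g\rangle v$, then $[x,y]$ contains no $v_j$, by convexity. By the claim, their indices differ by less than $2K$. This gives (b).
\medskip

\noindent\underline{WPD.} Given $r>0$, choose an integer $j\geq 2r/L+K+1$ and put $N=2j$. Suppose that $f\in G$ moves $v_0$ and $v_N$ by at most $r$. The indices of $fv_0$ and $fv_N$ are then within $2r/L$ of $0$ and $N$ respectively. By the claim, $f[v_0,v_N]$ contains $v_{j-1}$, $v_j$ and $v_{j+1}$. So $f^{-1}$ sends $(v_{j-1},v_j,v_{j+1})$ to one of the finitely many triples of vertices on $[v_0,v_N]$. The pointwise stabiliser of $(v_{j-1},v_j,v_{j+1})$ fixes the directions $g^j\xi^-$ and $g^j\xi^+$, so it is finite by (2). This leaves finitely many possibilities for $f$, and gives (c).
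\end{proof}

\begin{lemma}\label{LemmaAxis} Let $G$ act by simplicial isometries on a CAT(0) complex, and let $p\neq q$ be vertices. Suppose that $\alpha\in G_p$ and $\beta\in G_q$ satisfy $\angle_p(q,\alpha q)\geq\pi$ and $\angle_q(p,\beta p)\geq\pi$. Then $g=\alpha\beta$ has an axis containing $[q,p]\cup[p,\alpha q]$.
\end{lemma}

\begin{proof} The path $\sigma=[q,p]\cup[p,\alpha q]$ runs from $q$ to $gq$ and has angle at least $\pi$ at $p$. Its translate $g^{-1}\sigma$ ends with $[\beta^{-1}p,q]$, and so meets $\sigma$ at the angle $\angle_q(\beta^{-1}p,p)=\angle_q(p,\beta p)\geq\pi$. By (G1), the concatenation of the paths $g^i\sigma$, $i\in\mathbf Z$, is a geodesic line, and $g$ translates along it.
\end{proof}

\begin{thmA} If $A_\Gamma$ is irreducible, of dimension $2$ and of rank at least $3$, then $A_\Gamma$ is acylindrically hyperbolic.
\end{thmA}

\begin{proof} The group $G=A_\Gamma$ is not virtually cyclic, because two distinct generators generate infinite cyclic subgroups that meet trivially. By Theorem \ref{ThmCD}, it suffices to find an axis in $D_\Gamma$ as in Proposition B.
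\medskip

\noindent\underline{Case 1: some coefficient satisfies $3\leq m_{ab}<\infty$.} Let $c$ be any third generator, and put $p=v_{ab}$ and $q=cp$. These vertices are distinct since $c\notin A_{ab}$. Proposition C holds at $p$ and, by translation, at $q$. Apply it to the directions of $[p,q]$ at its two ends, obtaining $\alpha\in G_p$ and $\beta\in G_q$. By Lemma \ref{LemmaAxis}, $\alpha\beta$ has an axis containing $[q,p]\cup[p,\alpha q]$. By the choice of $\alpha$, this axis satisfies (1) and (2) at $v=p$.
\medskip

\noindent\underline{Case 2: every coefficient is $2$ or $\infty$.} The Coxeter diagram is connected, and it is not complete because $\Gamma$ has an edge. Let $a,c,b$ be the first three vertices of a shortest path between two non-adjacent vertices of the diagram. Then $m_{ab}=2$ and $m_{ac}=m_{bc}=\infty$. Put $p=v_{ab}$ and $q=v_c$. In $\Lk(v_\emptyset)$ every edge of $\Gamma$ has length $\pi/2$, and $c$ is adjacent in $\Gamma$ to neither $a$ nor $b$. Thus
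$$\angle_{v_\emptyset}(p,q)\geq\frac\pi4+\pi,$$
and $[p,q]=[p,v_\emptyset]\cup[v_\emptyset,q]$ by (G1). Since $\ell(ab)=2$, formulas \eqref{EqType2} and \eqref{EqType1} show that Lemma \ref{LemmaAxis} applies to $\alpha=ab$ and $\beta=c$. So $abc$ has an axis containing $[p,q]$. At $v=v_\emptyset$ this axis satisfies (1) by the displayed inequality, and (2) because $G_v$ is trivial.
\end{proof}

\begin{rem} In Case 1, an element fixing $q$ and $\alpha q$ fixes the geodesic $[q,p]\cup[p,\alpha q]$. It therefore fixes both of its directions at $p$, and is trivial. As $G_q$ is conjugate to $A_{ab}$, every $A_{ab}$ with $3\leq m_{ab}<\infty$ meets one of its conjugates trivially. This recovers the weak malnormality result of \cite[Section 5]{Vaskou}.
\end{rem}

\end{document}
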